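# A short elementary proof of periodicity and the dilogarithm identities for sine-Gordon Y-systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Nakanishi and Tateo on the periodicity of the sine-Gordon and reduced sine-Gordon Y- and T-systems and on their dilogarithm identities. The Plücker relation for $2\times2$ determinants gives visibly periodic solutions. A parameter count shows that it suffices to treat these solutions, and on them the dilogarithm sum telescopes. No cluster algebras or triangulations are used. The same argument covers the Y-systems of arbitrary continued fractions.

## 1. Introduction

### The theorem

Fix integers $m\ge1$ and $n\ge4$, and put
$$p=n-1,\qquad s=m+1,\qquad r=sp+1=mn-m+n .$$
Let $q=p-1$ in the sine-Gordon (SG) case and $q=p-2$ in the reduced (RSG) case. For a function $f$ of an integer variable, write
$$f^{\langle a\rangle}(u)=f(u-a)\,f(u+a).$$

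We rename the variables of [NT, §7] as follows:
$$A_i=Y_i,\quad U_i=T_i\quad(1\le i\le m),\qquad B_j=Y_{m+j},\quad V_j=T_{m+j}\quad(1\le j\le q).$$
The SG systems also have the variables $(C_+,C_-)=(Y_{m+n-1},Y_{m+n})$ and $(W_+,W_-)=(T_{m+n-1},T_{m+n})$. All are functions of $u\in\mathbb Z$.

The **Y-system** is
$$A_i^{\langle p\rangle}=(1+A_{i-1})(1+A_{i+1})\qquad(1\le i<m),\tag{Y1}$$
$$A_m^{\langle p\rangle}=(1+A_{m-1})\,E\prod_{j=1}^q(1+B_j)^{\langle p-j\rangle},\tag{Y2}$$
$$B_j^{\langle1\rangle}=1/(G_{j-1}G_{j+1})\qquad(1\le j\le q),\tag{Y3}$$
$$C_\pm^{\langle1\rangle}=1/G_q\qquad(\text{SG only}).\tag{Y4}$$
Here $A_0=0$, $G_0=1/(1+A_m)$, $G_j=1+1/B_j$ for $1\le j\le q$, and
$$\begin{array}{lll}
\text{SG:}& G_{q+1}=(1+1/C_+)(1+1/C_-),& E=(1+C_+)(1+C_-);\\
\text{RSG:}& G_{q+1}=1,& E=1/G_q.
\end{array}\tag{1}$$

The **T-system** is
$$U_i^{\langle p\rangle}=1+U_{i-1}U_{i+1}\qquad(1\le i\le m),\tag{T1}$$
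$$V_j^{\langle1\rangle}=U_m^{\langle p-j\rangle}+V_{j-1}V_{j+1}\qquad(1\le j\le q),\tag{T2}$$
$$W_\pm^{\langle1\rangle}=U_m+V_q\qquad(\text{SG only}).\tag{T3}$$
Here $U_0=V_0=1$ and $U_{m+1}=V_1$. Also $V_{q+1}=W_+W_-$ for SG, and $V_{q+1}=U_m$ for RSG.

Let $L$ be the Rogers dilogarithm, and put $D(y)=\frac6{\pi^2}L\big(\frac y{1+y}\big)$ for $y>0$.

**Theorem 1** ([NT, Theorems 7.3 and 7.9]).

(a) *In the semifield presented by the Y-system, and in the ring over $\mathbb Z$ presented by the T-system with invertible generators, the shift $u\mapsto u+2r$ fixes every $A_i,B_j,U_i,V_j$. It fixes $C_\pm$ and $W_\pm$ if $r$ is even. It interchanges $C_+\leftrightarrow C_-$ and $W_+\leftrightarrow W_-$ if $r$ is odd.*

(b) *Every positive real solution of the Y-system satisfies*
$$\sum_{0\le u<2r}\ \sum_i D(Y_i(u))=\begin{cases}2sr&\text{(SG)},\\ 2\big((s+1)r-6s\big)&\text{(RSG)}.\end{cases}$$

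These are the constants of [NT]: there the SG sum is taken over $0\le u<4r$, and $(s+1)r-6s=nm^2-m^2+3mn-8m+2n-6$. The companion identities for $L(1/(1+Y))$ follow from $D(y)+D(1/y)=1$. The theorems of [NT, §2] are the case $m=1$.

### Previous proofs

Tateo [T] introduced the Y-systems and conjectured their periodicity and dilogarithm identities. Gliozzi and Tateo [GT] solved the RSG Y-systems by cross-ratios, which gives RSG periodicity. They also related dilogarithm identities to triangulated three-manifolds; see also [CGT].

Nakanishi and Tateo [NT] proved Theorem 1 by computing tropical Y-systems along sequences of quiver mutations. Their proof relies on sign-coherence and on a periodicity theorem obtained by categorification.

The simplest complete proof I know of is that of Nakanishi and Stella [NS], who treat all continued fractions. They construct special triangulations of a polygon and of a punctured polygon, establish their quasi-symmetries, and identify a sequence of flips with the Y-system. Periodicity then follows from the surface realization of cluster algebras of types $A$ and $D$. Further cluster theory reduces the dilogarithm identities to a counting problem for these triangulations.

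### What is new

The theorem is known, and the contribution here is the proof. It makes three simplifications.

1. All four systems, including the SG ones, are solved directly from one determinant identity. The long product in (Y2) telescopes.
2. A parameter count replaces the construction of an initial seed or triangulation and the analysis of its mutations.
3. The dilogarithm sum telescopes to its exact value. No constancy criterion, tropical limit or known special value is needed.

The only outside results used are invariance of domain, the identity theorem for real-analytic functions, and the classical relations [L]
$$L(\xi)+L(1-\xi)=\frac{\pi^2}6,\qquad L(\xi\eta)=L(\xi)+L(\eta)-L\Big(\frac{\xi(1-\eta)}{1-\xi\eta}\Big)-L\Big(\frac{\eta(1-\xi)}{1-\xi\eta}\Big)\tag{2}$$
for $0<\xi,\eta<1$.

Several ideas are borrowed. The RSG cross-ratios are those of [GT]. Explicit solutions were also used to prove periodicity in type $A$ in [FS, V, IIKNS]. The determinants in §3 are entries of friezes of types $A$ and $D$ [C, BM]. The twisted sequences in §4 are the usual configurations for a punctured disc [FG], with the puncture at infinity.

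## 2. One family of solutions suffices

Define *the sector* to be the set of values whose argument $u$ has the following parity.

| variable | $A_i$ | $B_j$ | $C_\pm$ | $U_i$ | $V_j$ | $W_\pm$ |
|---|---|---|---|---|---|---|
| $u \bmod 2$ | $1+(m-i)p$ | $j+1$ | $p+1$ | $1+(s-i)p$ | $j$ | $p$ |

Each relation involves only values in the sector or only values outside it. The shift $u\mapsto u+1$ exchanges these two sets. So it suffices to prove (a) on the sector, and to prove that the sector contributes half of the constant in (b).

The left side of the relation for a variable $H$ is $H^{\langle d_H\rangle}$, where $d_H$ is $p$ or $1$. For each of the four systems put $N=\sum_H d_H$. Then
$$N=mp+p+1=r\quad\text{(SG)},\qquad N=mp+p-2=r-3\quad\text{(RSG)}.$$

**Lemma 2.** *Suppose a family of positive solutions on the sector depends continuously and injectively on a point of a nonempty open subset of $\mathbb R^N$. If the sector form of Theorem 1 holds for this family, then it holds in general.*

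*Proof.* First we show that the relations form a recursion with free initial values.

In a Y-system, the right side of the relation for $H$ centred at $u$ involves only times $v$ with $|v-u|<d_H$. Take the $H(t)$ with $0\le t<2d_H$ as initial values. The relations define the remaining $H(t)$ with $t\ge0$ in increasing order of $t$. They then define those with $t<0$ in decreasing order.

In a T-system, a value $H(v)$ occurs on the right side of a relation centred at $u$ only if $|v-u|<d_H$. Take the $H(t)$ with $-d_H\le t<d_H$ as initial values. The relations centred at $u=0,1,\dots$ successively define the $H(u+d_H)$. Those centred at $u=-1,-2,\dots$ define the $H(u-d_H)$.

In both cases each relation is used exactly once. Hence the positive solutions on the sector are parametrized by their initial values in $(0,\infty)^N$, and every value is a subtraction-free rational function of these.

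It also follows that the semifield in (a) is free on the initial values, so it is the semifield of subtraction-free rational functions in them. The ring in (a) is obtained from the Laurent polynomial ring in the initial values by successively inverting right sides of relations. These are nonzero, being positive at positive points. Thus the semifield and the ring both embed in fields of rational functions.

By invariance of domain, a continuous injection from an open subset of $\mathbb R^N$ to $\mathbb R^N$ has open image. So the initial values of our family fill a nonempty open set. Rational functions that agree on this set are equal, which gives (a). The dilogarithm sum is real-analytic on the connected set $(0,\infty)^N$ and is constant on an open subset, which gives (b). ∎

## 3. Determinants and the T-systems

Let $(v_k)_{k\in\mathbb Z}$ be vectors in $\mathbb R^2$. For $x\equiv a\pmod 2$ put
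$$\Delta_a(x)=\det\big(v_{(x-a)/2},\,v_{(x+a)/2}\big).$$
The Plücker relation for the four vectors with indices $(x\pm a\pm b)/2$ reads
$$\Delta_a^{\langle b\rangle}=\Delta_b^{\langle a\rangle}+\Delta_{a-b}\,\Delta_{a+b}.\tag{3}$$

We pass from $u$ to $x$ by setting
$$x=su+1,\qquad \ell_j=js+1 .$$
Note that $\ell_p=r$ and $s(p-j)=r-\ell_j$. So if $f$ has period $2r$ and $H(u)=f(x)$, then
$$H^{\langle1\rangle}(u)=f^{\langle s\rangle}(x),\qquad H^{\langle p-j\rangle}(u)=f^{\langle \ell_j\rangle}(x+r).\tag{4}$$
In particular $H^{\langle p\rangle}(u)=f^{\langle1\rangle}(x+r)$. Since $\gcd(r,s)=1$, as $u$ runs through the $r$ residues of one parity modulo $2r$, the number $x$ also runs through all $r$ residues of one parity.

Suppose now that $\Delta_1=1$ and that every $\Delta_a$ has period $2r$. On the sector define
$$U_i(u)=\Delta_{i+1}\big(x+(s-i)r\big),\qquad V_j(u)=\Delta_{\ell_j}(x).$$
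The arguments have the required parity, by the table and $sp=r-1$. The formulas also give $U_0=V_0=1$ and $U_{m+1}=V_1$.

By (4), relation (T1) is (3) with $(a,b)=(i+1,1)$. Likewise (T2) is (3) with $(a,b)=(\ell_j,s)$, provided that
$$V_{q+1}(u)=\Delta_{\ell_{q+1}}(x).\tag{5}$$
It remains to choose the vectors so that (5) and (T3) hold. Given positive numbers $\psi_k$, put
$$v_k=\psi_k\cdot(1,z_k),\qquad z_1=0,\qquad z_{k+1}-z_k=\frac1{\psi_k\psi_{k+1}}.\tag{6}$$
Then $\det(v_k,v_l)=\psi_k\psi_l(z_l-z_k)$. This is positive for $k<l$ and equals $1$ for $l=k+1$.

**RSG.** Take $\psi_1=\psi_{r-1}=1$ and $r-3$ arbitrary positive parameters $\psi_2,\dots,\psi_{r-2}$. Use (6) for $1\le k<r$, put $v_0=(0,-1)$, and extend by $v_{k+r}=-v_k$. We have $\det(v_0,v_k)=\psi_k$ for $1\le k<r$, and $\Delta_{r-a}(x)=\Delta_a(x+r)$. Hence $\Delta_1=1$, and $\Delta_a>0$ for $0<a<r$. Also $\Delta_{r-s}(x)=\Delta_s(x+r)=U_m(u)$, which is (5).

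The solution determines the parameters. Indeed, $U_1$ gives every value of $\Delta_2$, and $v_{k+1}=\Delta_2(2k)v_k-v_{k-1}$ with $v_0,v_1$ fixed.

**SG.** Take any positive $r$-periodic sequence $\psi$, and use (6) for all $k$. Then $h=z_{k+r}-z_k$ does not depend on $k$. With $k=(x+r)/2$, put
$$(W_+(u),W_-(u))=\begin{cases}(\psi_k,\ h\psi_k)&\text{if }\lfloor u/2\rfloor\text{ is even},\\ (h\psi_k,\ \psi_k)&\text{if }\lfloor u/2\rfloor\text{ is odd}.\end{cases}$$
Then $W_+W_-=h\psi_k^2=\Delta_r(x)$, which is (5). For (T3), take $k=(x+r-s)/2$ and compute
$$U_m(u)+V_q(u)=\det(v_k,v_{k+s})+\det(v_{k+s-r},v_k)=h\psi_k\psi_{k+s}=W_\pm^{\langle1\rangle}(u).$$
The $r$ parameters $\psi_k$ can be read off from $W_\pm$.

The shift $u\mapsto u+2r$ fixes $x$ modulo $2r$ and adds $r$ to $\lfloor u/2\rfloor$. So both families satisfy (a), and Lemma 2 proves (a) for the T-systems.

## 4. The Y-systems

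Now take $v_k=(1,z_k)$, so that $\det(v_k,v_l)=z_l-z_k$. We use the following sequences, which depend on $r-3$ and $r$ parameters respectively.

- **RSG.** Fix $(z_1,z_2,z_3)=(1,2,3)$, choose $3<z_4<\dots<z_r$, and extend by $z_{k+r}=z_k$. Put $\lambda=1$.
- **SG.** Fix $(z_0,z_1)=(0,1)$, choose $1<z_2<\dots<z_{r+1}$, and extend by $z_{k+r}=\lambda z_k+z_r$, where $\lambda=z_{r+1}-z_r$. This sequence is strictly increasing.

In both cases $\Delta_a(x+2r)=\lambda\Delta_a(x)$. Moreover $\Delta_a$ vanishes nowhere if $0<a<r$ (RSG) or $a>0$ (SG). For $a,b$ in this range define the $2r$-periodic functions
$$R_{a,b}=\frac{\Delta_a^{\langle b\rangle}}{\Delta_b^{\langle a\rangle}}=\frac1{R_{b,a}},\qquad X_{a,b}=R_{a,b}-1=\frac{\Delta_{a-b}\Delta_{a+b}}{\Delta_b^{\langle a\rangle}}.$$

Let $a>b>0$, and in the RSG case let $a+b<r$. Then $X_{a,b}(2k+a+b)$ is the cross-ratio
$$X(t)=\frac{(t_3-t_2)(t_4-t_1)}{(t_2-t_1)(t_4-t_3)}\quad\text{of}\quad t=(z_k,\,z_{k+b},\,z_{k+a},\,z_{k+a+b}).\tag{7}$$
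This quadruple is a cyclic rotation of an increasing one, and rotation by one place inverts $X$. Hence $X_{a,b}>0$.

The rule $(f^{\langle a\rangle})^{\langle b\rangle}=f^{\langle a-b\rangle}f^{\langle a+b\rangle}$ gives two identities:
$$X_{a,b}^{\langle b\rangle}=\frac{\Delta_{a-b}^{\langle b\rangle}\,\Delta_{a+b}^{\langle b\rangle}}{\Delta_b^{\langle a-b\rangle}\Delta_b^{\langle a+b\rangle}}=R_{a-b,b}\,R_{a+b,b},\tag{8}$$
$$\Big(1+\frac1{X_{a,b}}\Big)^{\langle a\rangle}=\frac{\Delta_a^{\langle a-b\rangle}\Delta_a^{\langle a+b\rangle}}{\Delta_{a-b}^{\langle a\rangle}\,\Delta_{a+b}^{\langle a\rangle}}=\frac{R_{a,a-b}}{R_{a+b,a}}.\tag{9}$$
The next lemma handles the boundary terms. It uses only $r>2s>0$.

**Lemma 3.** *In the RSG case,*
$$R_{r-s,s}=1,\qquad R_{r-s,r-2s}(x+r)=1/R_{r-2s,s}(x).$$
*In the SG case, the positive $2r$-periodic functions $c_\pm(x)=\Delta_s(x\pm r)/\Delta_{r-s}(x)$ satisfy*
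$$(1+1/c_+)(1+1/c_-)=R_{r,s},\qquad (1+c_+(x))(1+c_-(x))=R_{r,r-s}(x+r),$$
$$c_\pm(x-s)\,c_\mp(x+s)=1/R_{r-s,s}(x).$$

*Proof.* RSG. The first identity holds because $\Delta_r=0$. From $\Delta_{r-s}(x+r)=-\Delta_s(x)$ we get $\Delta_{r-s}^{\langle r-2s\rangle}(x+r)=\Delta_s^{\langle r-2s\rangle}(x)$. Periodicity gives $\Delta_{r-2s}^{\langle r-s\rangle}(x+r)=\Delta_{r-2s}^{\langle s\rangle}(x)$. The quotient of these is the second identity.

SG. Adding adjacent intervals gives $\Delta_s(x\pm r)+\Delta_{r-s}(x)=\Delta_r(x\pm s)$. So the first two products equal $\Delta_r^{\langle s\rangle}/\Delta_s^{\langle r\rangle}$ and $\Delta_r^{\langle s\rangle}/\Delta_{r-s}^2$. The former is $R_{r,s}$. The latter is $R_{r,r-s}(x+r)$, because
$$\Delta_r^{\langle r-s\rangle}(x+r)=\lambda\Delta_r^{\langle s\rangle}(x),\qquad \Delta_{r-s}^{\langle r\rangle}(x+r)=\lambda\Delta_{r-s}(x)^2 .$$
Finally, $c_+(x-s)c_-(x+s)=\Delta_s^{\langle r-s\rangle}(x)/\Delta_{r-s}^{\langle s\rangle}(x)$ by definition. The two subscripts may be exchanged, since $c_+=\lambda c_-$. ∎

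**The solution.** On the sector, with $x=su+1$, define
$$A_i(u)=X_{i+1,1}\big(x+(m-i)r\big),\qquad B_j(u)=1/X_{\ell_j,s}(x).$$
In the SG case also put
$$C_\pm(u)=\begin{cases}c_\pm(x)&\text{if }\lfloor u/2\rfloor\text{ is even},\\ c_\mp(x)&\text{if }\lfloor u/2\rfloor\text{ is odd}.\end{cases}\tag{10}$$
The arguments again have the required parity. In the RSG case every $X_{a,b}$ used here has $a+b\le r-s$. So all values are positive.

The last identity of Lemma 3 is (Y4). The definitions and the other identities of Lemma 3 give
$$G_j(u)=R_{\ell_j,s}(x)\quad(0\le j\le q+1),\qquad E(u)=R_{\ell_{q+1},\ell_q}(x+r).$$
By (4), relation (Y3) is now (8) with $(a,b)=(\ell_j,s)$. Relation (Y1) is (8) with $(a,b)=(i+1,1)$, where $R_{1,1}=1$. For $i=m$ the same identity gives
$$A_m^{\langle p\rangle}(u)=(1+A_{m-1}(u))\,R_{s+1,1}(x+r).$$
This is (Y2), because (4) and (9) give
$$E\prod_{j=1}^q(1+B_j)^{\langle p-j\rangle}=R_{\ell_{q+1},\ell_q}\prod_{j=1}^q\frac{R_{\ell_j,\ell_{j-1}}}{R_{\ell_{j+1},\ell_j}}=R_{s+1,1},$$
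with every $R$ evaluated at $x+r$.

**Injectivity.** The function $A_1$ gives every value of $X_{2,1}$, that is, the cross-ratio of every four consecutive points. So two sequences with the same solution differ by a Möbius transformation.

In the RSG case this transformation fixes $1,2,3$, so it is the identity. In the SG case it preserves $(z_s-z_0)/(z_r-z_s)$, which is a value of $c_-$. It therefore agrees with an affine map at three points, and so is affine. It fixes $0$ and $1$, so it is the identity.

As in §3, both families visibly satisfy (a). By Lemma 2, **part (a) is proved**.

*Remark.* There is no shorter period or half period: the least period of $A_1$ is $2r$. An odd shift cannot be a period, since the sector and its complement are independent. As $z_4\to z_3$ with the other parameters fixed, $X_{2,1}(x)\to0$ for exactly one $x$ modulo $2r$. Hence an even period $2t$ satisfies $r\mid st$, and so $r\mid t$.

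## 5. The dilogarithm sum telescopes

Keep the sequences of §4. Put $\delta=0$ for SG and $\delta=1$ for RSG. Define a symmetric function $\phi$ of three distinct real numbers by
$$\phi(t_1,t_2,t_3)=D\Big(\frac{t_2-t_1}{t_3-t_2}\Big)\qquad\text{when }t_1<t_2<t_3 .$$
It is invariant under increasing affine maps. So for $b,c>0$, with $b+c<r$ in the RSG case, we may define
$$P(b,c)=\sum_{k\bmod r}\phi(z_k,z_{k+b},z_{k+b+c}),\qquad S(b,c)=P(b,c)-P(c,b).$$
Below, $\sum_x$ runs over the $r$ residues modulo $2r$ of the appropriate parity.

**Lemma 4.** *Let $a>b>0$, with $a+b<r$ in the RSG case. Then*
$$\sum_x D\big(1/X_{a,b}(x)\big)=S(b,a-b)-S(b,a)+2b\delta .$$

*Proof.* For a quadruple $t$, write $\phi_{ijk}=\phi(t_i,t_j,t_k)$ and
$$\Phi(t)=\phi_{123}-\phi_{234}-\phi_{124}+\phi_{134}.$$
Suppose first that $t$ is increasing, with successive gaps $\alpha,\beta,\gamma$. In (2) take $\xi=\alpha/(\alpha+\beta)$ and $\eta=\gamma/(\beta+\gamma)$. Then $\xi\eta=1/(1+X(t))$, and the last two arguments are $\alpha/(\alpha+\beta+\gamma)$ and $\gamma/(\alpha+\beta+\gamma)$. Therefore
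$$D(1/X(t))=\phi_{123}+(1-\phi_{234})-\phi_{124}-(1-\phi_{134})=\Phi(t).$$
Rotating $t$ by one place inverts $X$ and negates $\Phi$. So $D(1/X)=\Phi$ for even rotations of an increasing quadruple, and $D(1/X)=\Phi+1$ for odd rotations.

Now sum over the quadruples (7), with $k$ modulo $r$. The terms $\Phi$ add up to
$$P(b,a-b)-P(a-b,b)-P(b,a)+P(a,b).$$
In the SG case every quadruple is increasing. In the RSG case the rotation is odd exactly when $t_1>t_2$ or $t_3>t_4$. This means that $[k,k+b)$ or $[k+a,k+a+b)$ contains a multiple of $r$, which happens for exactly $2b$ residues $k$. ∎

Apply Lemma 4 to the solution of §4, summing over the sector with $0\le u<2r$. The sums over $i$ and $j$ telescope. Using $D(y)=1-D(1/y)$ and $S(1,1)=0$, we get
$$\sum_{i,u}D(A_i(u))=mr+S(1,s)-2m\delta,$$
$$\sum_{j,u}D(B_j(u))=S(s,1)-S(s,\ell_q)+2sq\delta .$$
Since $S$ is antisymmetric, the two sums add up to
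$$mr-S(s,\ell_q)+2(sq-m)\delta.\tag{11}$$

**SG.** Here $\ell_q=r-s$. By definition, $\sum_xD(c_-)=P(s,r-s)$ and $\sum_xD(1/c_+)=P(r-s,s)$. Hence
$$\sum_u\big(D(C_+(u))+D(C_-(u))\big)=r+S(s,r-s).\tag{12}$$
Adding this to (11) gives $mr+r=sr$.

**RSG.** Here $\ell_q=r-2s$. Both $P(s,r-2s)$ and $P(r-2s,s)$ equal $\sum_{k\bmod r}\phi(z_{k-s},z_k,z_{k+s})$, so
$$S(s,r-2s)=0.\tag{13}$$
Thus (11) equals $mr+2(r-1-2s-m)=(s+1)r-6s$.

In both cases the sector contributes half of the constant in (b). By Lemma 2, **Theorem 1 is proved.** ∎

## 6. Arbitrary continued fractions

This section is not needed for Theorem 1. It shows that the same proof applies to the general Y-systems of [T, NS].

Fix positive integers $n_1,\dots,n_F$ with $F\ge2$ and $n_1\ge2$. Put $\varepsilon_g=(-1)^{g-1}$ and define
$$p_0=0,\quad p_1=1,\quad p_{g+1}=n_gp_g+p_{g-1};\qquad r_{F+2}=r_{F+1}=1,\quad r_g=n_gr_{g+1}+r_{g+2}.$$
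Now let $r=r_1$ and $s=r_2$, so that $r>2s$. Put $q_1=n_1-1$ for SG and $q_1=n_1-2$ for RSG, and put $q_g=n_g$ for $g\ge2$.

The variables are $Z_{g,j}$ for $1\le g\le F$ and $1\le j\le q_g$, together with $C_\pm$ in the SG case. In the notation of [NS, §3],
$$Z_{1,j}=Y^{(1)}_{n_1-1-j},\qquad Z_{g,j}=\big(Y^{(g)}_{n_g+1-j}\big)^{\varepsilon_g}\ \ (g\ge2),\qquad (C_+,C_-)=\big(1/Y^{(1)}_{\bar1},\,1/Y^{(1)}_{\bar2}\big).$$
The relations are
$$Z_{g,j}^{\langle p_g\rangle}=G_{g,j-1}G_{g,j+1},\qquad C_\pm^{\langle1\rangle}=1/G_{1,q_1}.\tag{14}$$
Here $G_{g,j}=1+Z_{g,j}$ for $1\le j\le q_g$, and $G_{F,0}=1$. For $g<F$,
$$G_{g,0}=1/G_{g+1,n_{g+1}},\qquad G_{g+1,n_{g+1}+1}=E_g\prod_{j=1}^{q_g}(1+1/Z_{g,j})^{\langle p_{g+1}-jp_g\rangle}.\tag{15}$$
The terms $G_{1,q_1+1}$ and $E_1$ are given by (1), with $G_q$ read as $G_{1,q_1}$. For $g\ge2$, $E_g=G_{g-1,1}$. The Y-system of §1 is the case $(n_1,n_2)=(p,m)$.

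**Theorem 5.** *The shift $u\mapsto u+2r$ fixes every $Z_{g,j}$. It fixes $C_\pm$ if $r$ is even and interchanges them if $r$ is odd. Every positive solution satisfies*
$$\sum_{0\le u<2r}\Big(\sum_{g,j}\varepsilon_gD\big(1/Z_{g,j}(u)\big)+\sum_\pm D(C_\pm(u))\Big)=\begin{cases}2r&\text{(SG)},\\4r-12s&\text{(RSG)},\end{cases}$$
*where the terms $C_\pm$ are absent for RSG.*

*Proof.* The vectors $e_g=(r_{g+1},\varepsilon_gp_g)$, for $0\le g\le F+1$, satisfy $e_{g-1}=n_ge_g+e_{g+1}$. So any two consecutive ones form a basis of the lattice $\Lambda$ spanned by $e_0=(r,0)$ and $e_1=(s,1)$. The last pair shows that $\gcd(r,s)=1$ and $p_F+p_{F+1}=r$. Hence $\sum_{g\ge2}n_gp_g=r-n_1-1$, and again $N=r$ for SG and $N=r-3$ for RSG.

Put $\ell_{g,j}=r_{g+2}+jr_{g+1}$ and
$$w_{g,j}=e_{g+1}+je_g=\big(\ell_{g,j},\,-\varepsilon_g(p_{g+1}-jp_g)\big).$$
As $(x,u)$ ranges over a coset of $2\Lambda$, the coordinate $u$ ranges over a parity class and determines $x$ modulo $2r$. Using the sequences of §4, define
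$$Z_{g,j}(u)=X_{\ell_{g,j},\,r_{g+1}}(x)\qquad\text{for }(x,u)\in w_{g,j+1}+2\Lambda .$$
Define $C_\pm$ by (10) on $e_0+e_1+2\Lambda$. These parity classes form the sector. All values are positive, since $\ell_{g,j+1}\le r-s$ in the RSG case.

We claim that
$$G_{g,j}(u)=R_{\ell_{g,j},\,r_{g+1}}(x)\quad\text{on }w_{g,j+1}+2\Lambda,\qquad 0\le j\le q_g+1 .$$
For $1\le j\le q_g$ this is the definition. For $j=0$ it follows from $R_{a,b}=1/R_{b,a}$ and $w_{g,1}=w_{g+1,n_{g+1}+1}$, or from $R_{1,1}=1$ if $g=F$. For $(g,j)=(1,q_1+1)$ it is Lemma 3.

On $e_g+2\Lambda$ we then have $E_g(u)=R_{\ell_{g,q_g+1},\,\ell_{g,q_g}}(x)$. This follows from Lemma 3 if $g=1$, and from the cases just proved if $g\ge2$. Translating by $\pm w_{g,j}$ and applying (9), we see that the product in (15), including $E_g$, telescopes to $R_{\ell_{g,1},\ell_{g,0}}(x)$. This is the remaining case of the claim.

The first relation in (14) is now (8), by translation by $\pm e_g$ from the coset $w_{g,j}+2\Lambda$. The second is Lemma 3. Since $Z_{F,1}$ gives every value of $X_{2,1}$, injectivity holds as in §4. The proof of Lemma 2 applies unchanged, because $0\le p_{g+1}-jp_g<p_{g+1}$ in (15). Periodicity follows.

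For the dilogarithm sum put $\tau_g=S(r_g,r_{g+1})+2\delta(r_g-r_{g+1})$ for $2\le g\le F+1$. Note that $\tau_{F+1}=0$. For $g\ge2$, Lemma 4 gives
$$\sum_{j,u}D(1/Z_{g,j}(u))=\tau_g+\tau_{g+1}$$
on the sector. With the signs $\varepsilon_g$, these sums add up to $-\tau_2$.

By Lemma 4, (12) and (13), the remaining terms add up to $S(s,r_3)+r$ for SG, and to $S(s,r_3)+2s(n_1-2)$ for RSG. So the sector contributes $r$ and $2r-6s$ respectively, and Lemma 2 completes the proof. ∎
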